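\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ra}{\mathrm{Ra}}
\newcommand{\Uel}{U_{\mathrm{el}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\title{Runaway and Noise-Induced Stabilization in Homogeneous Rayleigh--B\'enard Convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Above a critical Rayleigh number, the Boussinesq equations on a torus with an imposed temperature gradient have exponentially growing solutions, called elevator modes. We ask whether additive noise can destroy these modes and create a statistically steady state, and show that in two dimensions the answer depends on the shape of the cell. If the cell is wider than it is tall, then for every Prandtl number and every supercritical Rayleigh number, solutions forced on four temperature modes tend to infinity almost surely. In the zero Prandtl number limit, for cells whose height is between one and two widths, a single Brownian motion of arbitrarily small amplitude produces an invariant measure on an interval of supercritical Rayleigh numbers.
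\end{abstract}

\tableofcontents

\section{Introduction}

We study the homogeneous Rayleigh--B\'enard (HRB) system with a degenerate random heat source. Let $\omega$ be the vorticity of an incompressible velocity field $u=(u_1,u_2)$, and let $\theta$ be the deviation of the temperature from a linear, unstably stratified profile. The equations are
\begin{align}
 d\omega+u\cdot\nabla\omega\,dt&=(\nu\Delta\omega+\partial_x\theta)\,dt,\label{B1}\\
 d\theta+u\cdot\nabla\theta\,dt&=(\kappa\Delta\theta+\beta u_2)\,dt+\sigma\,dW,\label{B2}
\end{align}
with $\nu,\kappa,\beta>0$. They are posed on the torus $(x,z)\in(\RR/2\pi\ZZ)\times(\RR/2\pi L\ZZ)$, where $z$ is vertical, so that $L$ is the ratio of height to width. The Rayleigh number is $\Ra=\beta/(\nu\kappa)$. For $\Ra>1$ the unforced system has the exact solutions
\begin{equation}\label{elev}
 u=A_0e^{\lambda t}\big(0,\cos(x-x_0)\big),\qquad
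 \theta=A_0e^{\lambda t}(\lambda+\nu)\cos(x-x_0),
\end{equation}
where $\lambda>0$ solves $(\lambda+\nu)(\lambda+\kappa)=\beta$. These are the \emph{elevator modes}.

We also consider the zero Prandtl number limit. It is obtained formally by taking $\nu=1$ and $\kappa\to\infty$ with $\Ra$ fixed and the heat source proportional to $\kappa$. The temperature can then be eliminated, leaving
\begin{equation}\label{ZP}
 d\omega+u\cdot\nabla\omega\,dt=(\Delta\omega-\Ra\,\partial_x^2\Delta^{-2}\omega)\,dt+\sigma\,dW.
\end{equation}
This equation has elevator modes growing at the rate $\Ra-1$.

\begin{Thm}\label{thm:intro}
Let $\Ra>1$.
\begin{itemize}
\item[(i)] Suppose that $L<1$ and that the noise in \eqref{B2} acts on $\cos x$, $\sin x$, $\cos(z/L)$ and $\sin(z/L)$. Then, for all $\nu,\kappa>0$, every solution of \eqref{B1}--\eqref{B2} tends to infinity almost surely, and is asymptotic to an elevator mode with positive probability. There is no invariant probability measure.
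\item[(ii)] For each $L\in(1,2)$ there is $\Ra_*(L)>1$ with the following property. If $\Ra<\Ra_*(L)$ and $\sigma\,dW=a\cos(x+z/L)\,dW^1$ with any $a\neq0$, then all moments of every solution of \eqref{ZP} stay bounded in time, and an invariant probability measure exists.
\end{itemize}
\end{Thm}

\subsection{Historical Background and Motivations}

The HRB system is used to simulate the bulk of turbulent convection without boundary layers \cite{LT}. Calzavarini et al.\ \cite{CDG} identified its elevator modes. In their three-dimensional simulations these modes grow and then collapse, in a way that depends on numerical noise and resolution. A dependence on the height of the cell was observed in \cite{SCL}. Growing solutions of the same kind are a known feature of zero Prandtl number convection \cite{Th}. Such computations leave open whether the equations have statistically steady states at all.

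F\"oldes, Glatt-Holtz, Richards and Thomann \cite{FGRT} proved unique ergodicity and mixing for \eqref{B1}--\eqref{B2} with four forced temperature modes. They took $\beta=0$, which rules out the growing solutions. F\"oldes, Glatt-Holtz and Herzog \cite{FGH}, motivated by the HRB system and the zero Prandtl number limit, later asked whether noise can push trajectories off the thin set of growing solutions and so create steady statistics. They studied the question for the Lorenz model. There suitable noise stabilizes an undamped mode, but not a linearly unstable one.

Invariant measures for finite-dimensional fluid models with undamped modes were constructed in \cite{BL,BBCL}, and additive noise is known to stabilize certain explosive planar flows \cite{HM}. Strong transport noise can stabilize linearly unstable PDEs \cite{GGM}, but such noise grows with the solution, whereas additive noise becomes negligible in relative terms. To our knowledge, Theorem~\ref{thm:intro} gives the first answers to the question of \cite{FGH} for the supercritical PDEs themselves. We do not settle the case of tall cells at positive Prandtl number; see Remark~\ref{rmk:scope}.

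\subsection{Stability of a Growing Shear Flow}

An elevator mode is a Kolmogorov flow whose Reynolds number $A=A_0e^{\lambda t}$ tends to infinity. For $L<1$ the linearized Euler equation at this flow conserves a positive quadratic form, and viscous perturbations enjoy enhanced dissipation \cite{LX,IMM,WZZ}. Two further difficulties arise here. First, the temperature gradient of the elevator is also of size $A$, and it couples velocity to temperature at leading order. Second, at large $\Ra$ the higher harmonics of the shear grow as well. The profile then differs from $\cos x$ by a relative amount $A^{-c}$ with $c$ small, and the conservation law acquires errors of size $A^{1-c}$.

Space-time estimates near perturbed Kolmogorov flows were obtained by resolvent methods in \cite{CJWZ}. Our background is random, so we need a differential inequality to which It\^o's formula applies. We construct bounded multipliers that provide one, in the spirit of \cite{BVW}. The main point is a positive commutator estimate of Morawetz type \cite{Mor} in the Fourier variable, in which the nonlocal term of the linearized Euler equation acts as a repulsive potential.

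\subsection{A Lyapunov Function from an Instability}

For $L>1$ the Kolmogorov flow is unstable \cite{MS}. This fact alone cannot offset exponential growth. An orbit could make brief excursions separated by long stays near the elevator, and spend a vanishing fraction of its time in damped modes. We exclude this by means of $G=\|u\|^2-\|\omega\|^2$, the energy minus the enstrophy. The use of this Euler invariant goes back at least to \cite{CFM}. Its sign was recently combined with shear instability in \cite{LLS} to prove non-uniqueness of invariant measures. We add to $G$ a small multiple of the unstable amplitude. Near a large elevator the sum increases: the noise lifts it above zero, and the instability then raises it to a fixed fraction of the enstrophy.

\subsection{Organization of the Manuscript}

Section~\ref{sec:setting} states the results precisely and reduces them to three propositions. Section~\ref{sec:mult} constructs the multipliers, and Section~\ref{sec:stab} uses them to prove that large elevators are stable. Section~\ref{sec:control} shows that the noise can steer every state into their basin. Section~\ref{sec:ZP} treats the zero Prandtl number equation.

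\section{Mathematical Setting and Background}\label{sec:setting}

All fields have mean zero, and $u=(-\partial_z\psi,\partial_x\psi)$ with $\Delta\psi=\omega$. Wave vectors are written $j=(m,k)\in\ZZ\times L^{-1}\ZZ$. We use the $L^2$ product $\jb{f,g}$ for the normalized Lebesgue measure, antilinear in $f$, with norm $\|\cdot\|$. The noise is
\[
 \sigma\,dW=\sum_{l=1}^d\sigma_l\,dW^l .
\]
Here the $W^l$ are independent Brownian motions, and each $\sigma_l$ is a non-zero multiple of some $\cos(mx+kz)$ or $\sin(mx+kz)$ with $(m,k)\ne0$. We say that these modes are \emph{forced}.

For $U=(\omega,\theta)$ set
\[
 \cA U=(\nu\Delta\omega+\partial_x\theta,\ \kappa\Delta\theta+\beta\partial_x\psi),\qquad
 B(U,\tilde U)=(u\cdot\nabla\tilde\omega,\ u\cdot\nabla\tilde\theta).
\]
Then \eqref{B1}--\eqref{B2} reads $dU=(\cA U-B(U,U))\,dt+(0,\sigma)\,dW$. The phase space $H$ is $L^2\times L^2$ for this system and $L^2$ for \eqref{ZP}.

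Both equations differ from the stochastic Navier--Stokes and Boussinesq equations by lower order linear terms. The following standard facts therefore hold; see \cite[Chapter 2]{KS} and \cite[Section 2]{FGRT}. For each datum in $H$ there is a unique solution in $C([0,\infty);H)\cap L^2_{loc}([0,\infty);H^1)$. It depends continuously on the datum and on the path $W$ in the uniform norm. If $W$ is replaced by a piecewise smooth path, the solution is smooth in space for $t>0$, and up to $t=0$ for smooth data. The solutions form a strong Markov, Feller process, with transition function $P_t$, and
\begin{equation}\label{energy}
 \E\int_0^1\|U(t)\|_{H^1}^2\,dt\le C(1+\|U_0\|^2).
\end{equation}
We write $\cG F$ for the drift in It\^o's formula for a functional $F$ of the solution.

\subsection{The Main Results}

Let $\Uel=(-\sin x,(\lambda+\nu)\cos x)$. For $\Ra>1$, define the runaway event
\[
 \cR=\big\{e^{-\lambda t}U(t)\to a\,\Uel(\cdot-x_0)\text{ in $H$, for some $a>0$ and }x_0\in\RR\big\}.
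\]

\begin{Thm}\label{thm:wide}
Consider \eqref{B1}--\eqref{B2} with $L<1$ and any $\nu,\kappa>0$.
\begin{itemize}
\item[(i)] If $\Ra<1$, there is an invariant probability measure.
\item[(ii)] If $\Ra>1$ and $\cos x$, $\sin x$, $\cos(z/L)$, $\sin(z/L)$ are forced, then for every $U_0\in H$ we have $\Prb(\cR)>0$ and $\|U(t)\|\to\infty$ almost surely. There is no invariant probability measure.
\end{itemize}
\end{Thm}

\begin{Thm}\label{thm:tall}
Consider \eqref{ZP}.
\begin{itemize}
\item[(i)] For each $L\in(1,2)$ there is $\Ra_*(L)>1$ such that the following holds when $1\le\Ra<\Ra_*(L)$ and at least one mode with $k=\pm1/L$ is forced. For every $p\ge1$ there are $c,C>0$ with
\[
 \E\|\omega(t)\|^p\le C\big(1+e^{-ct}\|\omega_0\|^{3p}\big)\qquad(t\ge0,\ \omega_0\in H),
\]
and there is an invariant probability measure with finite moments of all orders.
\item[(ii)] If $L<1$, $\Ra>1$ and $\cos x$ is forced, then $\|\omega(t)\|\to\infty$ almost surely for every $\omega_0$. There is no invariant probability measure.
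\end{itemize}
\end{Thm}

\begin{Rmk}\label{rmk:scope}
\textnormal{The threshold $\Ra_*(L)$ does not depend on the noise. Forcing $\cos x$ and $\cos(x+z/L)$ satisfies the hypotheses of both parts of Theorem~\ref{thm:tall}, so the transition at $L=1$ is caused by the geometry alone. We do not treat the square cell, tall cells at positive Prandtl number or at large $\Ra$, or three dimensions. Nor do we prove that the measure in Theorem~\ref{thm:tall}(i) is unique.}
\end{Rmk}

\subsection{Reduction to Stability, Accessibility and a Lyapunov Estimate}

The theorems rest on the following three statements.

\begin{Prop}\label{prop:stab}
Consider \eqref{B1}--\eqref{B2} with $L<1$, $\Ra>1$ and any forced modes. There are $A_*$ and $C$ such that
\[
 A_0\ge A_*,\quad\|U_0-A_0\Uel\|\le A_0^{1/100}
 \quad\Longrightarrow\quad
 \Prb(\cR)\ge1-CA_0^{-1/200}\ge\tfrac12 .
\]
\end{Prop}

This includes the case $\sigma=0$, where it says that an open set of data leads to exponential growth.

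\begin{Prop}\label{prop:access}
Under the hypotheses of Theorem~\ref{thm:wide}(ii), let
\[
 \mathcal O=\bigcup_{A_0\ge A_*}\{U:\|U-A_0\Uel\|<A_0^{1/100}\}.
\]
For each $U_0\in H$ there is $t>0$ with $P_t(U_0,\mathcal O)>0$.
\end{Prop}

\begin{Prop}\label{prop:lyap}
Under the hypotheses of Theorem~\ref{thm:tall}(i), for each $p\ge1$ there is a functional $\cV$ such that
\[
 c(1+\|\omega\|^2)^{p/2}\le\cV\le C(1+\|\omega\|^2)^{3p/2},\qquad\cG\cV\le-c\cV+C.
\]
\end{Prop}

We also need a transience criterion, valid for either equation.

\begin{Lem}\label{lem:trans}
Let $\cR$ be an event, invariant under time shifts, on which $\|U(t)\|\to\infty$. Suppose that $\Prb(\cR)\ge1/2$ for all data in an open set $\mathcal O$, and that $\sup_tP_t(U_0,\mathcal O)>0$ for all $U_0$. Then, for every datum, $\Prb(\cR)>0$ and $\|U(t)\|\to\infty$ almost surely. There is no invariant probability measure.
\end{Lem}

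\begin{proof}
Let $p(U_0)$ be the probability of $\cR$ starting from $U_0$. By the Markov property, $p(U_0)\ge\frac12\sup_tP_t(U_0,\mathcal O)$. The right side is positive and lower semicontinuous, so it has a positive lower bound on each compact set. If $\|U_0\|\le R$, then by \eqref{energy} there is $t\le1$ at which $U(t)$ lies in a fixed ball of $H^1$ with probability at least $1/2$. Hence $p\ge c_R>0$ on $\{\|U_0\|\le R\}$.

Let $T_n=\inf\{t\ge n:\|U(t)\|\le R\}$, and let $\mathcal B$ be the event that all $T_n$ are finite. On $\mathcal B$ we have $\Prb(\cR\,|\,\mathcal F_{T_n})\ge c_R$ for all $n$. By L\'evy's zero-one law, $\cR$ occurs almost surely on $\mathcal B$. These events are disjoint, so $\Prb(\mathcal B)=0$. Thus $\|U(t)\|\to\infty$ almost surely, and an invariant probability measure would give mass zero to every ball.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wide}]
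Part (ii) follows from Propositions~\ref{prop:stab} and~\ref{prop:access} and Lemma~\ref{lem:trans}. For (i), all wave vectors satisfy $|j|\ge1$, so $|\jb{\theta,u_2}|\le\|\nabla\theta\|\|\nabla u\|$. Therefore
\begin{gather*}
 \cG(\beta\|u\|^2+\|\theta\|^2)\le-2(1-\sqrt{\Ra})(\beta\nu\|\nabla u\|^2+\kappa\|\nabla\theta\|^2)+C,\\
 \cG\|\omega\|^2\le-\nu\|\nabla\omega\|^2+\nu^{-1}\|\theta\|^2.
\end{gather*}
The time averages of $\E\|U\|_{H^1}^2$ are thus bounded, and the Krylov--Bogoliubov argument applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tall}(i)]
By Proposition~\ref{prop:lyap}, localization and Fatou's lemma, $\E\cV(\omega(t))\le e^{-ct}\cV(\omega_0)+C$. This is the moment bound. Since $\cG\|\omega\|^2\le-2\|\nabla\omega\|^2+C\|\omega\|^2+C$, the time averages of $\E\|\nabla\omega\|^2$ are bounded. The Krylov--Bogoliubov argument gives an invariant measure, which inherits the moment bounds.
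\end{proof}

Theorem~\ref{thm:tall}(ii) is proved in Section~\ref{sec:ZPwide}.

\section{Multipliers for the Linearized System}\label{sec:mult}

In this section and the next, $L<1$. Fix an integer $n\ge1$, to be chosen in Section~\ref{sec:stab}, and a real trigonometric polynomial
\[
 w=\sum_{|p|\le n}w_pe^{ipx},\qquad\|w-\cos x\|\le\varepsilon .
\]
We take $\varepsilon$ so small that $(w')^2+(w'')^2\ge1/2$. We work with one vertical frequency $k\ge1/L$ at a time, so that functions depend only on $x$. Set
\[
 D=-i\partial_x,\qquad\jb\xi=(\xi^2+k^2)^{1/2},\qquad g(\xi)=\jb\xi^{-2},\qquad h=1-g .
\]
The letters $g$ and $h$ also denote the operators $g(D)$ and $h(D)$. Thus $\psi=-g\omega$ and $1-L^2\le h\le1$. Constants are independent of $k$, of $w$, and of the amplitude $A$ introduced below.

We write $T=O(\rho(m))$ if the matrix of $T$ in the basis $e^{imx}$ has bounded bandwidth and $|T_{m',m}|\le C\rho(m)$. If $T=O(1)$, then $T$ is bounded for each norm $\|\jb D^s\cdot\|$. If $T=O(\jb m^{-3})$, then $|\jb{f,Tf}|\le C\|\jb D^{-3/2}f\|^2$.

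\subsection{Positive Commutators}

For $b\ge1$ let $s_b(\xi)=\xi(\xi^2+b^2)^{-1/2}$. Define a self-adjoint operator $S_b=O(1)$ by
\[
 (S_b)_{m+p,m}=-ip\,w_p\,s_b(m+p/2).
\]
It is a symmetrized version of $-w'(x)s_b(D)$.

\begin{Lem}\label{lem:comm}
\mbox{}
\begin{itemize}
\item[(i)] $i[w,S_b]=w's_b'(D)w'+O(b^{-3})$.
\item[(ii)] There is an absolute constant $b_0$ such that, for small $\varepsilon$, the operator $S=S_{b_0k}$ satisfies $i(whS-Shw)\ge c\jb D^{-3}$.
\end{itemize}
\end{Lem}

\begin{proof}
Write $s=s_b$, and let $f$ and $\phi$ be real symbols. Put $\xi=(m+m')/2$ and $r=(q-p)/2$. The $(m',m)$ entry of $i(wf(D)S_b-S_bf(D)w)$ is
\begin{equation}\label{entry1}
 -\sum_{p+q=m'-m}p\,w_pw_q\big[s(\xi+\tfrac q2)f(\xi+r)-s(\xi-\tfrac q2)f(\xi-r)\big].
\end{equation}
After symmetrizing in $p$ and $q$, the same entry of $w'\phi(D)w'$ is
\begin{equation}\label{entry2}
 -\sum_{p+q=m'-m}pq\,w_pw_q\,\tfrac12\big[\phi(\xi+r)+\phi(\xi-r)\big].
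\end{equation}
Taking $f=1$ and $\phi=s'$, and using $|s'''|\le Cb^{-3}$, gives (i).

For (ii) take $b=b_0k$, $f=h$ and
\[
 \phi(\xi)=h(\xi)\big(s(\xi+\tfrac12)-s(\xi-\tfrac12)\big)\ge0 .
\]
We have $|s^{(l)}|\le C\jb\xi^{-l}$ for $l\le3$, $|1-h|\le\jb\xi^{-2}$ and $|h'|\le C\jb\xi^{-3}$. So the bracket in \eqref{entry1} is $qs'(\xi)+O(\jb\xi^{-3})$, and the average of $\phi$ in \eqref{entry2} is $s'(\xi)+O(\jb\xi^{-3})$. Hence
\[
 T(w):=i(whS-Shw)-w'\phi(D)w'
\]
has entries that are quadratic in $(w_p)$ with coefficients $O(\jb m^{-3})$. It follows that $T(w)=T(\cos x)+O(\varepsilon\jb m^{-3})$. As $w'\phi(D)w'\ge0$, it remains to show that $T(\cos x)\ge c\jb D^{-3}$.

Insert $w_{\pm1}=1/2$ in \eqref{entry1} and \eqref{entry2}. The off-diagonal entries cancel, and $T(\cos x)$ is diagonal with entries $t_m/2$, where
\begin{gather*}
 t_m=h(m+1)a_m^+-h(m-1)a_m^-,\qquad
 a_m^\pm=\tfrac12\big(3s(m\pm\tfrac12)-s(m\pm\tfrac32)\big).
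\end{gather*}
Since $t_{-m}=t_m$, we may assume $m\ge0$. The quantity $a_m^+-a_m^-$ is $-\frac12$ times a third difference of $s$. Thus, for some $\xi_m$ with $|\xi_m-m|\le3/2$,
\begin{equation}\label{tm}
 t_m=4m\,g(m-1)g(m+1)\,a_m^+-\tfrac12h(m-1)s'''(\xi_m).
\end{equation}
Because $s(\xi)/\xi$ decreases on $(0,\infty)$, we have $a_m^+\ge m((m+\frac12)^2+b^2)^{-1/2}$. Also
\[
 s'''(\xi)=3b^2(4\xi^2-b^2)(\xi^2+b^2)^{-7/2}.
\]

Suppose that $m\le b/4$ and $b_0\ge12$. Then $|\xi_m|\le3b/8$, so $t_m\ge cb^{-3}\ge cb_0^{-3}\jb m^{-3}$.

Suppose that $m>b/4$. Then $k/m$ and $1/m$ are at most $4/b_0$. As $b_0\to\infty$, uniformly in such $m$ and $k$, the first term in \eqref{tm} is at least
\[
 (4-o(1))\,m^{-2}(m^2+b^2)^{-1/2}.
\]
The second term is at least
\[
 -(6+o(1))\,b^2m^2(m^2+b^2)^{-7/2}\ge-(\tfrac89+o(1))\,m^{-2}(m^2+b^2)^{-1/2},
\]
because $b^2m^4\le\frac4{27}(m^2+b^2)^3$. For $b_0$ large we again obtain $t_m\ge c\jb m^{-3}$.
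\end{proof}

\subsection{Dissipation Estimates}

Let $A\ge1$, and put $\Lambda=(Ak)^{1/4}$ and $\chi(\xi)=(1+\xi^2/\Lambda^2)^{-3/4}$. Then $s_\Lambda'=\Lambda^{-1}\chi^2$. For a small $\delta>0$ define
\begin{gather*}
 M=h-\delta\,hSh,\qquad N=1-\delta S_\Lambda,\\
 \cD_1(\omega)=Ak\|\jb D^{-3/2}\omega\|^2+\|\jb D\omega\|^2,\qquad
 \cD_2(\eta)=\Lambda^3\|\chi(D)w'\eta\|^2+\|\jb D\eta\|^2 .
\end{gather*}
We fix $\delta$ so small that both $T=M$ and $T=N$ satisfy
\begin{equation}\label{coerc}
 c\le T\le C,\qquad\Re\jb{Tf,\jb D^2f}\ge c\|\jb Df\|^2 .
\end{equation}

\begin{Lem}\label{lem:diss}
If $\varepsilon$ is small enough and $A$ is large enough, then
\begin{gather}
 A^{2/5}\|\omega\|^2\le C\cD_1(\omega),\qquad
 A^{3/8}\|\eta\|^2\le\Lambda^{3/2}\|\eta\|^2\le C\cD_2(\eta),\label{enh}\\
 2\Re\jb{M\omega,-iAk(w+w''g)\omega-\nu\jb D^2\omega}\le-c\cD_1(\omega),\label{dM}\\
 2\Re\jb{N\eta,-iAkw\eta-\kappa\jb D^2\eta}\le-c\cD_2(\eta).\label{dN}
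\end{gather}
Moreover, for every real $\ell\in C^1$,
\begin{equation}\label{cross}
 Ak\,|\jb{N\eta,\ell w'g\omega}|\le C\|\ell\|_{C^1}A^{5/32}\cD_1(\omega)^{1/2}\cD_2(\eta)^{1/2}.
\end{equation}
\end{Lem}

\begin{proof}
The first bound in \eqref{enh} follows from $Ar^{-3}+r^2\ge cA^{2/5}$ for $r>0$. For the second, we use $(w')^2+(w'')^2\ge1/2$ and $\int(w'')^2|f|^2=-\int w'(w''|f|^2)'$ to get
\[
 \|f\|^2\le C\|w'f\|\,\|\jb Df\|.
\]
Apply this to $f=\chi(D)\eta$. Since $[w',\chi(D)]=O(\Lambda^{-1})$ and $1-\chi(\xi)\le C|\xi|/\Lambda$,
\[
 \|\eta\|^2\le C\big(\|\chi(D)w'\eta\|+\Lambda^{-1}\|\eta\|\big)\|\jb D\eta\|+C\Lambda^{-2}\|\jb D\eta\|^2 .
\]
Young's inequality gives $\|\eta\|^2\le C\Lambda^{-3/2}\cD_2(\eta)$.

For \eqref{dM}, write $w+w''g=wh+\rho g$, where $\rho=w+w''$ has size $O(\varepsilon)$. By Lemma~\ref{lem:comm}(ii),
\[
 2\Re\jb{M\omega,-iwh\omega}=-\delta\jb{h\omega,i(whS-Shw)h\omega}\le-c\delta\|\jb D^{-3/2}\omega\|^2 .
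\]
The remaining part is $\jb{\omega,i(g\rho M-M\rho g)\omega}$. In the entries of $g\rho M$ and $M\rho g$, replace the argument of each symbol by $m$. The error is $O(\varepsilon\jb m^{-3})$, and both entries become the $(m'-m)$th Fourier coefficient of
\[
 (hg)(m)\,\rho+\delta\,(h^2s_{b_0k}g)(m)\,w'\rho .
\]
Hence $g\rho M-M\rho g=O(\varepsilon\jb m^{-3})$. For $\varepsilon$ small compared with $\delta$, this and \eqref{coerc} give \eqref{dM}.

By Lemma~\ref{lem:comm}(i) and $Ak=\Lambda^4$,
\[
 2\Re\jb{N\eta,-iAkw\eta}\le-\delta\Lambda^3\|\chi(D)w'\eta\|^2+C\Lambda\|\eta\|^2 .
\]
The last term is at most $C\Lambda^{-1/2}\cD_2(\eta)$ by \eqref{enh}. This proves \eqref{dN}.

For \eqref{cross}, let $\|\ell\|_{C^1}=1$ and write
\[
 \jb{N\eta,\ell w'g\omega}=\jb{w'\eta,N\ell g\omega}+\jb{[w',N]\eta,\ell g\omega}.
\]
Here $[w',N]=O(\Lambda^{-1})$. Split $w'\eta$ using $1=\chi+(1-\chi)$, and note that $(1-\chi(\xi))\jb\xi^{-3/2}\le C\Lambda^{-3/2}$. Together with \eqref{enh} this gives
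\[
 \|\jb D^{-1/2}w'\eta\|+\|[w',N]\eta\|\le C\Lambda^{-3/2}\cD_2(\eta)^{1/2}.
\]
Both $N$ and $\ell$ are bounded for the norm $\|\jb D^{1/2}\cdot\|$. So the square of the left side of \eqref{cross} is at most $C\Lambda^5\|\jb D^{-3/2}\omega\|^2\cD_2(\eta)$. If $k\le A^{1/4}$, then $\Lambda\le A^{5/16}$. If $k>A^{1/4}$, then $\Lambda^5k^{-5}\le A^{5/16}$. In both cases $\Lambda^5\|\jb D^{-3/2}\omega\|^2\le A^{5/16}\cD_1(\omega)$.
\end{proof}

We extend $M$ and $N$ to negative $k$ by complex conjugation. They then act on real functions of $(x,z)$ with zero vertical average, and $\cD_1,\cD_2$ denote the sums over all $k\ne0$.

\section{Nonlinear Stability of Large Elevators}\label{sec:stab}

We now prove Proposition~\ref{prop:stab}. Write $f_=$ for the average of $f$ in $z$, and $f_{\ne}=f-f_=$. Throughout this section $A=A(t)=A_0e^{\lambda t}$, with $A_0$ large.

\subsection{Splitting the Solution}

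Let $\Pi$ be the projection onto the $z$-independent modes with $|m|\le n$. Since $2\jb{V,\cA V}\le-c\|\nabla V\|^2+C\|V\|^2$, we can fix $n$ and $K$ so large that
\begin{equation}\label{mean}
 2\jb{V_=,(\cA-K\Pi)V_=}\le-c\|\nabla V_=\|^2\qquad\text{for all }V.
\end{equation}
Define a background $U_b$ in the range of $\Pi$ by
\[
 \partial_tU_b=\cA U_b+K\Pi(U-U_b),\qquad U_b(0)=A_0\Uel .
\]
It is adapted and $C^1$ in time. Write $U_b=A(t)\,(w',\vartheta)$, where $w$ has mean zero. For the rest of this section, $V=(\omega,\theta)$ denotes the perturbation $U-U_b$, and $u,\psi$ are its velocity and stream function. As $B(U_b,U_b)=0$,
\begin{equation}\label{Veq}
\begin{split}
 dV={}&\big((\cA-K\Pi)V-B(V,V)\big)\,dt+(0,\sigma)\,dW\\
 &-A\big(w\partial_z\omega-w''\partial_z\psi,\ w\partial_z\theta-\vartheta'\partial_z\psi\big)\,dt .
\end{split}
\end{equation}
The second line has zero vertical average and involves only $V_{\ne}$.

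The source $A\vartheta'\partial_z\psi$ need not vanish at the critical points of $w$, where mixing is weakest. We remove it there by a change of unknown. Set
\[
 \ell_1=\frac{\vartheta'w''}{(w')^2+(w'')^2},\qquad
 \ell_2=\frac{\vartheta'w'}{(w')^2+(w'')^2},\qquad
 \eta=\theta_{\ne}-\ell_1\omega_{\ne}.
\]
Since $\vartheta'=\ell_1w''+\ell_2w'$, the terms of order $A$ in the equation for $\eta$ are
\[
 -A\,(w\partial_z\eta-\ell_2w'\partial_z\psi).
\]
Using the multipliers associated with $w(t)$ and $A(t)$, define
\begin{align*}
 \cN&=\|V_=\|^2+\jb{\omega_{\ne},M\omega_{\ne}}+A^{-1/3}\jb{\eta,N\eta},\\
 \cD&=\|\nabla V_=\|^2+\cD_1(\omega_{\ne})+A^{-1/3}\cD_2(\eta).
\end{align*}
Let $T$ be the first time at which
\[
 \|U_b/A-\Uel\|\ge\varepsilon\qquad\text{or}\qquad\cN\ge A^{1/40}.
\]
Before time $T$ the results of Section~\ref{sec:mult} apply. By \eqref{coerc} and \eqref{enh},
\begin{equation}\label{sizes}
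\begin{gathered}
 \|V_=\|^2\le\cN,\qquad\|V\|^2\le CA^{1/3}\cN,\\
 \|\omega_{\ne}\|^2\le CA^{-2/5}\cD,\qquad\|V_{\ne}\|^2+\|\eta\|^2\le CA^{-1/24}\cD .
\end{gathered}
\end{equation}

On the range of $\Pi$, the eigenvalues of $\cA$ are the roots $\mu$ of $(\mu+\nu m^2)(\mu+\kappa m^2)=\beta$ for $1\le m\le n$. They are real and semisimple. The largest is $\lambda$, and its eigenspace consists of the multiples of translates of $\Uel$. Thus $e^{t(\cA-\lambda)}\Pi$ is bounded and converges to a projection onto this eigenspace. We have
\begin{equation}\label{duh}
 e^{-\lambda t}U_b(t)=A_0\Uel+K\int_0^te^{(t-s)(\cA-\lambda)}e^{-\lambda s}\Pi V(s)\,ds .
\end{equation}
Before time $T$ we have $\|\Pi V\|\le A^{1/80}$, so the last term is at most $CA_0^{1/80}$. Hence $\|U_b/A-\Uel\|\le CA_0^{-79/80}<\varepsilon$, and only the second condition can trigger $T$. Moreover $\partial_t(U_b/A)$ is bounded. It follows that $\ell_1$, $\ell_2$ and $\partial_t\ell_1$ are bounded in $C^2$, and that $\partial_tM$ and $\partial_tN$ are bounded operators.

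\subsection{The Energy Inequality}

\begin{Lem}\label{lem:energy}
If $A_0$ is large, then $\cG\cN\le-c\cD+C$ for $t<T$.
\end{Lem}

\begin{proof}
The functional $\cN$ is a quadratic form in $V$ whose coefficients are adapted, $C^1$ in time, and bounded on $L^2$ and $H^1$. We apply It\^o's formula and sort the terms. The It\^o correction is at most $C$.

\emph{Principal terms.} By \eqref{mean}, \eqref{dM} and \eqref{dN}, the linear terms for $V_=$, together with the shear and diffusion terms for $\omega_{\ne}$ and $\eta$, contribute at most $-c\cD$. By \eqref{cross}, the source $A\ell_2w'\partial_z\psi$ contributes at most
\[
 CA^{-1/3+5/32}\cD_1^{1/2}\cD_2^{1/2}\le CA^{-1/96}\cD .
\]

\emph{Other linear terms.} By \eqref{sizes}, buoyancy contributes
\[
 2\jb{M\omega_{\ne},\partial_x\theta_{\ne}}\le C\|\nabla\omega_{\ne}\|\|\theta_{\ne}\|\le CA^{-1/48}\cD .
\]
The remaining linear terms in the equation for $\eta$ are
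\[
 \kappa\Delta(\ell_1\omega_{\ne})-\nu\ell_1\Delta\omega_{\ne}-\ell_1\partial_x\theta_{\ne}+\beta\partial_x\psi_{\ne}-(\partial_t\ell_1)\omega_{\ne}.
\]
Their $H^{-1}$ norm is at most $C(\|\nabla\omega_{\ne}\|+\|\eta\|)\le C\cD^{1/2}$. They are paired with $A^{-1/3}N\eta$, so they contribute at most $CA^{-1/6}\cD$. The time derivatives of $M$, $N$ and $A^{-1/3}$ contribute at most $C(\|\omega_{\ne}\|^2+\|\eta\|^2)\le CA^{-1/24}\cD$.

\emph{Nonlinear terms.} Since $B(V_=,V_=)=0$, the term $B(V,V)$ is the divergence of $u_{\ne}\otimes V+u_=\otimes V_{\ne}$. By the embedding $H^{13/12}\subset L^\infty$ and \eqref{sizes},
\[
 \|u_{\ne}\|_{L^\infty}\le C\|\omega_{\ne}\|^{11/12}\|\nabla\omega_{\ne}\|^{1/12}\le CA^{-11/60}\cD^{1/2}.
\]
Also $\|u_=\|_{L^\infty}\le C\|V_=\|$. Using \eqref{sizes} again,
\[
 \|B(V,V)\|_{H^{-1}}\le C\big(A^{-11/60+1/6}+A^{-1/48}\big)(\cN\cD)^{1/2}\le CA^{-1/60}(\cN\cD)^{1/2}.
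\]
The components of $B(V,V)$ are paired with $V_=$, $M\omega_{\ne}$, $A^{-1/3}N\eta$ and $A^{-1/3}\ell_1N\eta$. Each of these has $H^1$ norm at most $C\cD^{1/2}$. The contribution is at most $CA^{-1/60}\cN^{1/2}\cD\le CA^{-1/240}\cD$.

For large $A_0$ all these errors are absorbed by $-c\cD$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:stab}}

Let $Y=A^{-1/40}\cN$. The assumption on $U_0$ gives $Y(0)\le CA_0^{1/50-1/40}=CA_0^{-1/200}$. By Lemma~\ref{lem:energy}, the process
\[
 Y(t\wedge T)+C\int_{t\wedge T}^\infty A(s)^{-1/40}\,ds
\]
is a non-negative local supermartingale. On $\{T<\infty\}$ we have $Y(T)=1$. The maximal inequality therefore gives $\Prb(T<\infty)\le CA_0^{-1/200}$.

On $\{T=\infty\}$, \eqref{sizes} gives $\|V\|\le CA^{1/6+1/80}=o(e^{\lambda t})$. By \eqref{duh} and dominated convergence, $e^{-\lambda t}U_b(t)$ converges to an element of the $\lambda$-eigenspace. This limit lies within $CA_0^{1/80}$ of $A_0\Uel$, so it is not zero. Thus $\cR$ occurs. \qed

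\section{Lie Brackets and Accessibility}\label{sec:control}

We prove Proposition~\ref{prop:access} by the scaling method of Glatt-Holtz, Herzog and Mattingly \cite{GHM}. The bracket that appears is the one found in \cite{FGRT}.

A \emph{control} is a piecewise smooth path substituted for $W$. Call a map $\Phi$ from smooth states to smooth states \emph{attainable} if each smooth $U$ can be steered by controls arbitrarily close to $\Phi(U)$ in $H$. Pointwise limits of attainable maps, with smooth values, are attainable. So are compositions: choose the second control first, and use continuity in the initial datum.

Let $\mathcal S$ be the set of real trigonometric polynomials $\varphi$ of mean zero such that the shift $U\mapsto U+(0,a\varphi)$ is attainable for every $a\in\RR$. This is a vector space. It contains each $\sigma_l$, as one sees by letting $W^l$ move linearly from $0$ to $a$ in a time tending to zero. Let $u_\varphi$ be the velocity field with vorticity $\partial_x\varphi$.

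\begin{Lem}\label{lem:scale}
If $\varphi\in\mathcal S$, then the following map is attainable:
\[
 \Phi_\varphi(\omega,\theta)=\big(\omega+\partial_x\varphi,\ \theta+\kappa\Delta\varphi-u\cdot\nabla\varphi-\tfrac12u_\varphi\cdot\nabla\varphi\big).
\]
\end{Lem}

\begin{proof}
Shift by $(0,R\varphi)$, evolve without control for time $1/R$, and shift back. The result is $V^R(1)$, where $V^R(0)=U$ and
\[
 \partial_sV^R=X(V^R)+R^{-1}\big(\cA V^R-B(V^R,V^R)\big),\qquad
 X(\omega,\theta)=(\partial_x\varphi,\ \kappa\Delta\varphi-u\cdot\nabla\varphi).
\]
The solution of $\partial_sV=X(V)$ with $V(0)=U$ is smooth, and $V(1)=\Phi_\varphi(U)$. Let $\rho=V^R-V$. Using $\jb{B(V^R,\rho),\rho}=0$ and $\jb{\cA\rho,\rho}\le C\|\rho\|^2$, we find $\partial_s\|\rho\|^2\le C\|\rho\|^2+CR^{-2}$. Hence $\rho(1)\to0$ as $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:access}]
Adding up the four increments shows that $\Phi_{-\tilde\varphi}\circ\Phi_{-\varphi}\circ\Phi_{\tilde\varphi}\circ\Phi_\varphi$ is the shift of the temperature by
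\[
 [\varphi,\tilde\varphi]=u_{\tilde\varphi}\cdot\nabla\varphi-u_\varphi\cdot\nabla\tilde\varphi .
\]
So $\mathcal S$ and its complexification are closed under this bilinear operation. For $e_j=e^{i(mx+kz)}$ and $j'=(m',k')$,
\[
 [e_j,e_{j'}]=-i(mk'-km')\Big(\frac m{|j|^2}+\frac{m'}{|j'|^2}\Big)e_{j+j'} .
\]
We start from $\pm(1,0)$ and $\pm(0,1/L)$. The coefficient is non-zero when $j'=\pm(0,1/L)$ and $m\ne0$. It is also non-zero when $j'=(1,0)$, $m\ge1$ and $k\ne0$. These steps generate every $(m,k)$ with $m\ge1$. The pair $j=(1,k)$, $j'=(-1,0)$ then generates $(0,k)$ for $k\neq0$. Taking conjugates, $\mathcal S$ contains all real trigonometric polynomials of mean zero.

Given $U_0$, first evolve without control to a smooth state $(\omega,\theta)$. Choose $A_0\ge A_*$ with $A_0^{1/100}>\|\omega\|+1$. The map $\Phi_{A_0\cos x}$ changes the vorticity to $\omega-A_0\sin x$. A shift in $\mathcal S$ then brings the temperature within distance $1$ of $A_0(\lambda+\nu)\cos x$. Thus some control steers $U_0$ into the open set $\mathcal O$ at some time $t$. The solution is continuous in $W$ and Wiener measure has full support, so $P_t(U_0,\mathcal O)>0$.
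\end{proof}

\section{The Zero Prandtl Number Equation}\label{sec:ZP}

The linear part of \eqref{ZP} is the Fourier multiplier $\Gamma$ with symbol
\[
 \gamma_j=\Ra\,m^2|j|^{-4}-|j|^2 .
\]
Let $\gamma=\gamma_{(1,0)}=\Ra-1$. Write $\omega=\omega_e+v$, where $\omega_e$ is the projection onto the span of $\cos x$ and $\sin x$. In this section
\[
 A=\|\omega_e\|,\quad Z=\|\omega\|^2,\quad\cD=\|\nabla v\|^2,\quad
 G=\|u\|^2-Z=\sum_j(|j|^{-2}-1)|v_j|^2 .
\]
The nonlinearity conserves both $Z$ and $G$.

\subsection{The Energy--Enstrophy Balance}

Until Section~\ref{sec:ZPwide} we assume that $1<L<2$ and put $k=1/L$. Constants $c,C,c_0,c_1,c_2$ depend only on $L$, while $c_\sigma,C_\sigma$ may also depend on the noise.

The only modes of $v$ with $|j|\le1$ are $\pm(0,k)$, for which $-\gamma_j=k^2$. At $\Ra=1$, all other modes of $v$ satisfy
\[
 -\gamma_j\ge\min\{4k^2,\ 1+k^2-(1+k^2)^{-1}\}>k^2 .
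\]
Fix $c_0$ strictly between $k^2$ and this minimum. If $\Ra$ is close enough to $1$, then every mode of $v$ satisfies $\gamma_j\le-c|j|^2$ and $(\gamma_j+c_0)(|j|^{-2}-1)\ge c|j|^2$. Consequently
\begin{equation}\label{ZG}
 \cG Z\le2\gamma Z-c_2\cD+C_\sigma,\qquad
 \cG G\ge-2c_0G+c_2\cD-C_\sigma .
\end{equation}

\subsection{The Unstable Amplitude}

Let $h_m=1-(m^2+k^2)^{-1}$. Now $h_0<0<h_1\le h_m<1$ for $m\ge1$. The next lemma is the inviscid form of the continued fraction construction of Meshalkin and Sinai \cite{MS}.

\begin{Lem}\label{lem:MS}
There are $r>0$ and an exponentially decaying sequence $y_m>0$, $m\ge0$, such that
\begin{equation}\label{rec}
 y_{m-1}-y_{m+1}=ry_m/h_m\quad(m\ge1),\qquad-2y_1=ry_0/h_0 .
\end{equation}
\end{Lem}

\begin{proof}
For $r>0$ let $\rho_m=1/(r/h_m+\rho_{m+1})$, $m\ge1$, be the positive continued fractions. They converge and depend continuously on $r$, and $\rho_m\le1/r$. Comparison with the periodic fraction with entries $r,r/h_1,r,\dots$ gives $\rho_2\le h_1^{-1/2}$. Hence $\rho_1\ge(r/h_1+h_1^{-1/2})^{-1}$. By the intermediate value theorem, $\rho_1=r/(2|h_0|)$ for some $r$. Put $y_0=1$ and $y_m=\rho_1\cdots\rho_m$. The decay follows from $\rho_m\rho_{m+1}\le(1+r^2)^{-1}$.
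\end{proof}

When $A>0$, write $\omega_e=-\sqrt2A\sin(x-x_0)$ and define
\[
 \chi(x)=\sum_{m\in\ZZ}i^{|m|}y_{|m|}e^{imx},\qquad
 \alpha=\jb{\chi(x-x_0)e^{ikz},v}.
\]
The part of $-u\cdot\nabla\omega$ that is linear in $v$ equals
\[
 -\sqrt2A\cos(x-x_0)\,\partial_z(1+\Delta^{-1})v .
\]
It does not change $\omega_e$. Relation \eqref{rec} says that $i\,h(D)(\cos x\,\chi)=\frac r2\chi$, where $h(D)$ has symbol $h_m$. So this term contributes exactly $(kr/\sqrt2)A\alpha$ to the drift of $\alpha$.

\begin{Lem}\label{lem:cone}
If $A>0$, then $G\le C|\alpha|\,\|v\|$.
\end{Lem}

\begin{proof}
Multiplying \eqref{rec} by $y_m$ and summing gives $\sum_{m\ne0}y_{|m|}^2/h_m=y_0^2/|h_0|$. Let $v_m$ be the coefficient of $e^{i(mx+kz)}$ in $v$. Put $X^2=|h_0||v_0|^2$ and $Y^2=\sum_{m\ne0}h_m|v_m|^2$. Then $G\le2(X^2-Y^2)$. By the Cauchy--Schwarz inequality,
\[
 y_0|v_0|\le|\alpha|+y_0|h_0|^{-1/2}Y .
\]
Thus $X-Y\le C|\alpha|$, while $X+Y\le C\|v\|$.
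\end{proof}

Let $\zeta=\zeta_0(A^2/(1+Z))$, where $\zeta_0:[0,1]\to[0,1]$ is smooth, vanishes on $[0,\frac14]$ and equals $1$ on $[\frac12,1]$. For $0<\epsilon\le1$ put
\[
 \alpha_\epsilon=(|\alpha|^2+\epsilon^2)^{1/2},\qquad F=\zeta\alpha_\epsilon .
\]

\begin{Lem}\label{lem:F}
Suppose that a mode with vertical frequency $\pm k$ is forced. Then, with constants independent of $\epsilon$,
\[
 \cG F\ge\zeta\Big(cA\frac{|\alpha|^2}{\alpha_\epsilon}+c_\sigma\frac{\epsilon^2}{\alpha_\epsilon^3}\Big)-C\cD-C_\sigma ,
\]
and the quadratic variation of $F$ grows at a rate at most $C_\sigma$.
\end{Lem}

\begin{proof}
On the support of $\zeta$ we have $(1+Z)^{1/2}\le2A$. There $\alpha$ is a smooth function of $\omega$, homogeneous of degree one, with bounded first and second derivatives. Also $|\alpha|+|\partial\alpha/\partial x_0|\le C\|v\|$.

The part of the nonlinearity that is quadratic in $v$ has size $O(\|v\|^2)$ when paired with a fixed smooth function. It therefore contributes $O(\|v\|^2/A)$ to the drift of $x_0$, and $O(\|v\|^2)$ to the drift of $\alpha$. The term $\Gamma\omega$ does not move $x_0$ and contributes $O(\|v\|)$. Since $\|v\|^2\le4\cD$,
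\[
 |\cG\alpha-(kr/\sqrt2)A\alpha|\le C\cD+C_\sigma .
\]

As a function of $\alpha\in\RR^2$, $\alpha_\epsilon$ has gradient of length at most one and Hessian at least $\epsilon^2\alpha_\epsilon^{-3}I$. A forced mode with wave vector $\pm(m,k)$ does not move $x_0$. Its coefficient in $d\alpha$ has modulus equal to a fixed positive multiple of $y_{|m|}$. Thus
\[
 \cG\alpha_\epsilon\ge cA|\alpha|^2/\alpha_\epsilon+c_\sigma\epsilon^2/\alpha_\epsilon^3-C\cD-C_\sigma .
\]

Finally, $|\cG A^2|\le CA^2+CA\|v\|^2+C_\sigma$ and $|\cG Z|\le C(Z+\cD)+C_\sigma$. Hence $|\cG\zeta|\le C(1+\cD/A)+C_\sigma/A^2$, and the noise coefficients of $\zeta$ are at most $C_\sigma/A$. Since $\alpha_\epsilon\le C(1+\|v\|)\le CA$, the product rule gives both claims.
\end{proof}

\subsection{Proof of Proposition \ref{prop:lyap}}

Set $\Psi=G+\varpi F$. If $\varpi=\varpi(L)\in(0,1]$ is small, then \eqref{ZG} and Lemma~\ref{lem:F} give
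\begin{equation}\label{Psi}
 \cG\Psi\ge-2c_0G+2c_1\cD+\zeta J-C_\sigma,\qquad
 J=c_1A\frac{|\alpha|^2}{\alpha_\epsilon}+c_\sigma\frac{\epsilon^2}{\alpha_\epsilon^3}.
\end{equation}
The quadratic variation of $\Psi$ grows at a rate at most $C_\sigma(1+\cD)$. For $\Lambda\ge C_\sigma/c_0$, put $Q=(\Psi^2+\Lambda^2)^{1/2}$. Since $G\le\Psi\le Q$, we always have
\begin{equation}\label{far}
 \cG\Psi\ge c_1\cD-3c_0Q .
\end{equation}

We claim that there is $\delta=\delta(L)>0$ with the following property. For each such $\Lambda$ one can choose $\epsilon$, and then $Z_*$, so that
\begin{equation}\label{near}
 \cG\Psi\ge c_1\cD+c_0Q\qquad\text{whenever }Z\ge Z_*\text{ and }\cD\le\delta Z .
\end{equation}
For $\delta$ small and $Z_*$ large, we have $\zeta=1$ and $\|v\|\le C\sqrt\delta A$ in this region. As $Q\le|G|+\alpha_\epsilon+\Lambda$, by \eqref{Psi} it suffices to show that
\begin{equation}\label{goal}
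 c_1\cD+J\ge3c_0\max(G,0)+c_0\alpha_\epsilon+2c_0\Lambda .
\end{equation}

If $|\alpha|\le\epsilon$, Lemma~\ref{lem:cone} gives $3c_0G\le c_1\cD+C$, while $J\ge c_\sigma/(3\epsilon)$. We fix $\epsilon$ so small that \eqref{goal} holds in this case.

If $|\alpha|>\epsilon$, then $J\ge c_1A|\alpha|/\sqrt2$, and Lemma~\ref{lem:cone} gives $G\le C\sqrt\delta A|\alpha|$. So $3c_0G\le J/2$ once $\delta$ is small in terms of $L$. The other two terms on the right of \eqref{goal} add up to at most $J/2$ once $A$ is large in terms of $\epsilon$ and $\Lambda$. This proves \eqref{near}.

Now let $\tau=\min\{\frac12,\,c_2\delta/(8c_0)\}$, and require that $\gamma\le\tau c_0/8$. This requirement, together with the one preceding \eqref{ZG}, defines $\Ra_*(L)$. Given $p\ge1$, put $q=\tau p$ and
\[
 \cV=(1+Z)^p\,(Q+\Psi)^{-q}.
\]
We have $|\Psi|\le C(1+Z)$ and $(Q+\Psi)(Q-\Psi)=\Lambda^2$. These give the stated upper and lower bounds on $\cV$.

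The derivative of $\log(Q+\Psi)$ with respect to $\Psi$ is $1/Q$. By It\^o's formula,
\[
 \frac{\cG\cV}{\cV}\le p\,\frac{\cG Z}{1+Z}-q\,\frac{\cG\Psi}Q+C_{p,\sigma}\Big(\frac1{1+Z}+\frac{1+\cD}{Q^2}\Big),
\]
where $C_{p,\sigma}$ is independent of $\Lambda$ and $\epsilon$. Choose $\Lambda$ so large that $C_{p,\sigma}/\Lambda\le qc_1$ and $C_{p,\sigma}/\Lambda^2\le qc_0/4$. Then choose $\epsilon$ and $Z_*\ge1$ as in \eqref{near}. Using \eqref{ZG} and $2p\gamma\le qc_0/4$, we obtain
\[
 \frac{\cG\cV}{\cV}\le\frac{qc_0}2-\frac{pc_2\cD}{1+Z}-q\,\frac{\cG\Psi-c_1\cD}Q+\frac{C'_{p,\sigma}}{1+Z}.
\]

Suppose that $Z\ge Z_*$. If $\cD\le\delta Z$, the two middle terms add up to at most $-qc_0$ by \eqref{near}. If $\cD>\delta Z$, they add up to at most $-pc_2\delta/2+3qc_0\le-qc_0$ by \eqref{far}. After enlarging $Z_*$, we get $\cG\cV\le-(qc_0/4)\cV$ for $Z\ge Z_*$. For $Z\le Z_*$, \eqref{far} shows that $\cG\cV/\cV$ is bounded above, and $\cV$ is bounded. This completes the proof. \qed

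\subsection{Wide Cells}\label{sec:ZPwide}

\begin{proof}[Proof of Theorem~\ref{thm:tall}(ii)]
Constants may now depend on all parameters. For $L<1$, every mode of $v$ has $|j|\ge\min\{2,1/L\}>1$. Hence $|G|=-G$ is comparable to $\|v\|^2$, and all these modes satisfy $\gamma_j\le\gamma'$ for some $\gamma'\in(0,\gamma)$. With $E=\|u\|^2$,
\[
 \cG|G|\le2\gamma'|G|+C,\qquad2\gamma E-C|G|\le\cG E\le2\gamma E+C .
\]
It follows that $\E|G(t)|\le C(1+|G(0)|)e^{2\gamma't}$, that $\E E(t)\le C(1+E(0))e^{2\gamma t}$, and that
\[
 e^{-2\gamma t}E(t)\ge E(0)-C\int_0^\infty e^{-2\gamma s}|G(s)|\,ds+\mathcal M(t).
\]
Here $\mathcal M$ is a martingale with $\sup_t\E\mathcal M(t)^2\le C(1+E(0))$.

Let $\mathcal O=\{E>E_*,\ |G|<E^{1/2}\}$ with $E_*$ large. For data in $\mathcal O$, the Markov and Doob inequalities show that $\inf_te^{-2\gamma t}E(t)\ge E(0)/2$ with probability at least $1/2$. Adding a large multiple of $\cos x$ moves any state into $\mathcal O$, and this shift is attainable as in Section~\ref{sec:control}. Lemma~\ref{lem:trans}, applied to the event $\{\liminf_{t\to\infty}e^{-2\gamma t}E(t)>0\}$, finishes the proof.
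\end{proof}

\end{document}
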